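\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QED}{\hfill $\Box$}

\title{\bf\Large Pickands Constants and Gaussian Extremes\\ at the Boundary of Differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} Let $\HH_\alpha$, $\alpha\in(0,2]$, be the Pickands constant. We prove that
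$\sqrt{\pi}\,\HH_{2-\ve}=1+\frac{\ve}{4}\log\frac1\ve+c\,\ve+O(\ve^2\log^2\frac1\ve)$ as $\ve\downarrow0$,
with an analogous expansion in every dimension, and that $\HH_\alpha$ is strictly decreasing near $\alpha=2$.
In particular, $\HH_\alpha$ is not Lipschitz at $2$. As an application of the method, we obtain a three-term expansion
of the tail of the supremum of stationary Gaussian fields at the boundary of differentiability, including the Whittle field.

\section{Introduction}

Let $\{X(t),t\in\R^d\}$ be a centered stationary Gaussian field with continuous sample paths and unit variance.
Suppose that its correlation function satisfies $r(t)=1-|t|^\alpha(1+o(1))$ as $t\to0$, with $\alpha\in(0,2]$, and $r(t)<1$ for $t\ne0$.
By the theorem of Pickands (1969) and its extension to fields, see Piterbarg (1996),
\[
\pk{\sup_{t\in[0,T]^d}X(t)>u}\sim \HH_{\alpha,d}\,T^du^{2d/\alpha}\,\pk{X(0)>u},\quad u\to\infty,
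\]
where
\begin{equation}\label{defH}
\HH_{\alpha,d}=\lim_{S\to\infty}S^{-d}\,\E\sup_{t\in[0,S]^d}\exp\left(\sqrt2B_\alpha(t)-|t|^\alpha\right)\in(0,\infty).
\end{equation}
Here $|\cdot|$ is the Euclidean norm and $B_\alpha$ is the fractional Brownian field with $\Var B_\alpha(t)=|t|^\alpha$.
We write $\HH_\alpha=\HH_{\alpha,1}$.

The only known values of $\HH_\alpha$ are $\HH_1=1$ and $\HH_2=1/\sqrt\pi$, and it is an old problem to describe the function
$\alpha\mapsto\HH_\alpha$. The two values suggested the folklore conjecture
\begin{equation}\label{conj}
\HH_\alpha=1/\Gamma(1/\alpha).
\end{equation}
The simulations of Dieker and Yakir (2014) speak against \eqref{conj}, and Harper (2017) disproved it for small $\alpha$.
At $\alpha=1$, a first order expansion was computed by perturbation theory in Delorme et al.\ (2017); see
Bisewski et al.\ (2022) for derivatives of related functionals. D\c{e}bicki (2006) showed that $\HH_\alpha$ is continuous on $(0,2]$.
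Bounds for $\alpha\in(1,2)$ are given in Shao (1996), in D\c{e}bicki and Kisowski (2008) and in the recent preprint arXiv:2612.45775,
which also treats small $\alpha$.

This paper determines the behaviour of $\HH_{\alpha,d}$ at the endpoint $\alpha=2$, where Pickands' theorem meets
Rice's formula. To our knowledge, even the order of $\HH_\alpha-\HH_2$ was unknown.
A formal expansion in $\ve=2-\alpha$ does not give it. The field $B_{2-\ve}$ differs from a random linear function by a term of size
$\sqrt\ve$, and the coefficient of $\ve$ should contain the variance of the gradient of this term, which is infinite.

The same difficulty arises for a fixed stationary field whose second spectral moment is on the border of divergence.
The best known example is the planar field of Whittle (1954), a standard model in spatial statistics.
For such fields the leading term of the tail of the supremum is due to Qualls and Watanabe (1973).

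{\it Contribution}: a) Theorem \ref{T1} expands $\HH_{2-\ve,d}$ up to an error $O(\ve^2\log^2(1/\ve))$.
The first correction has order $\ve\log(1/\ve)$ and an explicit coefficient. Hence no formula that is differentiable at
$\alpha=2$ can represent the Pickands constant.\\
b) Theorem \ref{T2} shows that $\HH_\alpha$ is strictly decreasing near $2$, with an asymptotically sharp bound on the slope.\\
c) Proposition \ref{P1} adds two further terms to the asymptotics of Qualls and Watanabe for a class of fields containing the Whittle field.

The proofs of a) and c) split the spectrum at a frequency that depends on $\ve$, or on the threshold.
The low frequencies act as a parabola with a random vertex, which can be integrated out exactly. What remains is a maximum
localized near the vertex, and to the required accuracy only its expectation matters.

Section 2 contains the notation, the inequalities that we use and the definition of the constant in the expansions.
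The results on Pickands constants are stated in Section 3, and stationary fields are treated in Section 4. Section 5 contains the proofs.

\section{Preliminaries}

We denote by $\varphi$ and $\Psi$ the density and the survival function of the $N(0,1)$ law, and put $\psi=\Gamma'/\Gamma$.
The dimension $d\ge1$ is fixed, and all constants may depend on it.

By a {\it variogram} we mean the variance function $v$ of a centered Gaussian field $\{X_v(t),t\in\R^d\}$ with stationary increments
and $X_v(0)=0$, such that for some $L<\infty$
\begin{equation}\label{L}
v(t)\le L(|t|+|t|^2),\quad t\in\R^d.
\end{equation}
We always take a continuous version of $X_v$. For a compact set $E$ and $b>0$ let
\[
W_v(t)=\sqrt2X_v(t)-v(t),\qquad \WW_v(E)=\E\sup_{t\in E}e^{W_v(t)},\qquad
\mu(v,b)=\E\sup_{t\in\R^d}\left(\sqrt2X_v(t)-b|t|^2\right).
\]

Let $U_1$ be the first coordinate of a uniform point on the unit sphere of $\R^d$, and put
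$k(x)=2d\,x^{-2}\,\E(1-\cos(xU_1))$, with $k(0)=1$. Since $\E U_1^4\le\E U_1^2=1/d$, we have for $x>0$
\begin{equation}\label{k}
1-x^2\le k(x)\le\min(1,4d/x^2)\le 2\sqrt d/x.
\end{equation}
Each measure $G$ on $[0,\infty)$ with $\int(1+\omega)^{-1}G(d\omega)<\infty$ defines an isotropic variogram
\[
v_G(t)=|t|^2\int k(\omega|t|)\,G(d\omega).
\]
Thus $G[0,\omega]$ is the variance of a partial derivative of the field after the frequencies above $\omega$ have been removed.
A central role is played by the variograms
\[
w_\eta(t)=|t|^2\int_\eta^\infty k(\omega|t|)\,\frac{d\omega}{\omega},\quad \eta>0,
\]
of fields with a logarithmically correlated gradient. They define the constant in our expansions.

\begin{lem}\label{LK}
There is a constant $\KK_d\in(0,\infty)$ such that
\[
\mu(w_\eta,1)=\frac d2\log\frac{\KK_d}{\eta}+O\left(\eta\log^2(1/\eta)\right),\quad \eta\downarrow0.
\]
\end{lem}

We shall use three known inequalities.

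\begin{theo}\label{known}
Let $Y,Y'$ be continuous centered Gaussian fields on a compact set $E$, and let $g$ be a continuous function on $E$.\\
i) (Sudakov--Fernique) If $\Var(Y(t)-Y(s))\le\Var(Y'(t)-Y'(s))$ for all $s,t$, then $\E\sup(Y+g)\le\E\sup(Y'+g)$.\\
ii) (Borell--TIS) If $\Var\, Y(t)\le\sigma^2$ on $E$, then $\pk{\sup Y>\E\sup Y+x}\le e^{-x^2/(2\sigma^2)}$ for $x>0$.\\
iii) (Vitale) $\E\sup\exp\left(Y-\frac12\Var\, Y+g\right)\le\exp\left(\E\sup(Y+g)\right)$.
\end{theo}

For i) and ii) see Adler and Taylor (2007). Statement iii) with $g=0$ is in Vitale (1996). For general $g$ it follows from the inequality
$\E\exp(\inf_y\{\phi(y)+|Z-y|^2/2\})\le\exp(\E\phi(Z))$ of Bobkov and G\"otze (1999) for a standard Gaussian vector $Z$, applied to
$\phi(y)=\max_i(\langle a_i,y\rangle+g_i)$. By monotone convergence, i) and iii) extend to closed subsets of $\R^d$.

\section{Main Results}

Our first theorem gives the expansion at the smooth endpoint. Set
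\[
b_d=\psi(3)+\tfrac12\left(\psi(1+d/2)-\psi(3/2)\right).
\]

\begin{theo}\label{T1}
For every $d\ge1$, as $\ve\downarrow0$,
\begin{equation}\label{main}
\pi^{d/2}\,\HH_{2-\ve,d}=1+\frac d4\,\ve\log\frac1\ve+\frac d2\left(\log\KK_d-b_d\right)\ve+O\left(\ve^2\log^2\frac1\ve\right).
\end{equation}
\end{theo}

The proof is given in Section \ref{sT1}. Since $\HH_{2,d}=\pi^{-d/2}$ and $1/\Gamma(1/\alpha)$ is smooth at $\alpha=2$, we obtain the following corollary.

\begin{korr}
The left derivative of $\alpha\mapsto\HH_{\alpha,d}$ at $\alpha=2$ equals $-\infty$. Moreover,
\[
\HH_\alpha-\frac1{\Gamma(1/\alpha)}\sim\frac{2-\alpha}{4\sqrt\pi}\,\log\frac1{2-\alpha},\quad\alpha\uparrow2.
\]
\end{korr}

The expansion \eqref{main} does not compare the constants at two arbitrarily close indices. For $d=1$ this is done by the next theorem,
which is proved in Section \ref{sT2}.

\begin{theo}\label{T2}
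For every $c\in(0,1/4)$ there is $\alpha_0<2$ such that
\[
\log\frac{\HH_\alpha}{\HH_\beta}\ \ge\ c\,(\beta-\alpha)\log\frac1{2-\alpha}\qquad\text{whenever }\ \alpha_0\le\alpha<\beta\le2.
\]
In particular, $\HH_\alpha$ is strictly decreasing on a left neighbourhood of $2$.
\end{theo}

\begin{remark}
Taking $\beta=2$ and using \eqref{main}, we see that Theorem \ref{T2} fails for every $c>1/4$.
We do not prove monotonicity on the whole of $[1,2]$, and we have no closed form for $\KK_d$.
\end{remark}

\section{Stationary fields at the boundary of differentiability}

Let $\{X(t),t\in\R^d\}$ be a centered stationary isotropic Gaussian field with continuous sample paths and covariance function
\[
r(t)=\int_0^\infty\E\cos(\omega|t|U_1)\,f(\omega)\,d\omega,
\]
where $f$ is a probability density. Define
\[
\ell(\omega)=\frac{\omega^3f(\omega)}{d},\qquad \lambda(u)=\int_0^u\ell(\omega)\frac{d\omega}{\omega},
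\]
so that $\lambda(u)$ is the second spectral moment truncated at frequency $u$. We impose the following condition.

\medskip\noindent
{\bf A}. There are $b>0$ and $\nu\in\R$ such that $\ell(\omega)=b(\log\omega)^\nu\left(1+o(1/\log\log\omega)\right)$ as $\omega\to\infty$.
\medskip

Under {\bf A} the field is differentiable in mean square if and only if $\nu<-1$.

\begin{prop}\label{P1}
If {\bf A} holds, then for every $T>0$, as $u\to\infty$,
\[
\pk{\sup_{t\in[0,T]^d}X(t)>u}=T^d\left(\frac{\lambda(u)}{2\pi}\right)^{d/2}u^d\,\Psi(u)
\left[1+\frac{d\,\ell(u)}{2\lambda(u)}\left(\log\frac{\KK_d\,\lambda(u)}{\sqrt{2\ell(u)}}+o(1)\right)\right].
\]
\end{prop}

In other words, the leading term for smooth fields is correct to this order once the spectrum is truncated at the frequency
$\KK_d\,u\lambda(u)/\sqrt{2\ell(u)}$. The proof is given in Section \ref{sP1}.

\begin{example}
The Whittle field has $d=2$ and $r(t)=|t|K_1(|t|)$, with $K_1$ the modified Bessel function. Here $f(\omega)=2\omega(1+\omega^2)^{-2}$,
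so $\ell(\omega)=1+O(\omega^{-2})$ and $\lambda(u)=\log u-1/2+o(1)$. Therefore
\[
\pk{\sup_{t\in[0,T]^2}X(t)>u}=\frac{T^2}{2\pi}\,u^2\,\Psi(u)\left(\log u+\log\log u+\log\frac{\KK_2}{\sqrt{2e}}+o(1)\right).
\]
\end{example}

\begin{example}
Let $d=1$ and $\nu<-1$, so that $\lambda(\infty)<\infty$. The relative error of Rice's approximation is then a power of $\log u$:
\[
\pk{\sup_{t\in[0,T]}X(t)>u}=\frac{T\sqrt{\lambda(\infty)}}{2\pi}\,e^{-u^2/2}
\left(1-\frac{b+o(1)}{2|\nu+1|\lambda(\infty)}(\log u)^{\nu+1}\right).
\]
\end{example}

\section{Proofs}

Below, $C$ denotes a finite positive constant whose value may change at each occurrence.

We first collect some elementary facts. The variogram $|t|+|t|^2$ belongs to $B_1(t)+\langle Z,t\rangle$, where $Z$ is a standard Gaussian vector
independent of $B_1$. By self-similarity on dyadic shells and the Borell--TIS inequality,
\[
\Xi=|Z|+\sup_{|t|\ge1}|B_1(t)|/|t|
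\]
has finite moments of all orders. Hence, by Theorem \ref{known}, condition \eqref{L} implies $\mu(v,b)<\infty$ and
\begin{equation}\label{unit}
\E\sup_{t\in[0,S]^d}X_v(t)\le C\sqrt L\,S\quad(S\ge1),\qquad \WW_v([0,1]^d)\le e^{C\sqrt L}.
\end{equation}
The functional $\mu(v,b)$ is non-decreasing in $v$, and
\begin{align}
\mu(v+v',b+b')&\le\mu(v,b)+\mu(v',b'),& \mu(v+a|\cdot|^2,b)&=\mu(v,b)+\frac{da}{2b},\label{mu1}\\
\mu(a|\cdot|,b)&=a^{2/3}b^{-1/3}\mu(|\cdot|,1),& \mu(aw_\eta,b)&=\frac ab\,\mu(w_{\eta\sqrt a/b},1).\label{mu2}
\end{align}
The first relation follows by adding independent fields. For the second, complete the square in $\sqrt{2a}\langle Z,t\rangle-b|t|^2$ and use
the stationarity of the increments of $X_v$. The relations \eqref{mu2} follow by rescaling $t$, since $w_\eta(ct)=c^2w_{c\eta}(t)$.

We also need the shift invariance behind Brown--Resnick processes; see Kabluchko et al.\ (2009) and Dieker and Yakir (2014).
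Under the probability measure with density $e^{W_v(x)}$, the field $W_v(\cdot)-W_v(x)$ has the law of $W_v(\cdot-x)$.
Indeed, the change of measure preserves covariances and turns the mean into $-v(\cdot-x)$. Thus, for closed $E$ and continuous $g$,
\begin{equation}\label{shift}
\E\sup_{t\in E}e^{W_v(t)+g(t)}=\E\sup_{t\in E}e^{W_v(t-x)+g(t)}.
\end{equation}
In particular, $\WW_v(E)$ is invariant under translations of $E$.

\medskip\noindent
\textsc{Proof of Lemma} \ref{LK}.
Put $\chi(\eta)=\mu(w_\eta,1)+\frac d2\log\eta$. For $\eta'<\eta$ we have $w_{\eta'}(t)\le w_\eta(t)+|t|^2\log(\eta/\eta')$, so $\chi$ is
non-decreasing by \eqref{mu1}. Let $\eta<1/4$, $R=\eta^{-1/2}$ and
\[
v(t)=w_\eta(t)+(1-4\eta)|t|^2\log2.
\]
By \eqref{k}, $v(t)\le w_{\eta/2}(t)$ for $|t|\le2R$, and $v$ satisfies \eqref{L} with $L=C\log(1/\eta)$. Apply the Sudakov--Fernique inequality on the
ball $\{|t|\le R\}$ and then on the set $E=\{0\}\cup\{|t|\ge R\}$. Both suprema are non-negative, so
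\begin{align*}
\mu(v,1)&\le\mu(w_{\eta/2},1)+\E\sup_{t\in E}\left(\sqrt{2L}\,\Xi\,|t|-|t|^2\right)\\
&\le\mu(w_{\eta/2},1)+\frac L2\,\E\left(\Xi^2\,\one\{\sqrt{2L}\,\Xi>R\}\right)\ \le\ \mu(w_{\eta/2},1)+\frac{L^2\,\E\Xi^4}{R^2}.
\end{align*}
By \eqref{mu1}, $\mu(v,1)=\mu(w_\eta,1)+\frac d2(1-4\eta)\log2$. Hence $0\le\chi(\eta)-\chi(\eta/2)\le C\eta\log^2(1/\eta)$.
Summing over $\eta,\eta/2,\eta/4,\dots$ shows that $\chi(0+)$ is finite and that $\chi(\eta)-\chi(0+)=O(\eta\log^2(1/\eta))$.
The claim follows with $\KK_d=\exp(2\chi(0+)/d)$. \QED

\medskip
The next lemma is the usual Gaussian interpolation formula, written for $\WW_v$. Comparisons of Pickands constants through their variograms
go back to D\c{e}bicki (2002).

\begin{lem}\label{Lint}
Let $(Y_1,\dots,Y_n)$ be a non-degenerate centered Gaussian vector whose covariance matrix is continuously differentiable in a parameter $x$.
Put $W_i=\sqrt2Y_i-\Var\, Y_i$ and $v_{ij}=\Var(Y_i-Y_j)$, and let $f_{ij}$ be the density of $W_i-W_j$. Then
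\begin{equation}\label{int}
\frac{d}{dx}\E\max_ie^{W_i}=\sum_{i<j}p_{ij}\frac{dv_{ij}}{dx},\qquad
p_{ij}=f_{ij}(0)\,\E\left(e^{W_i}\one\{W_i=\max_mW_m\}\,\Big|\,W_i=W_j\right).
\end{equation}
Consequently, if $v(t-s)\le v'(t-s)$ for all $s,t$ in a compact set $E$, then $\WW_v(E)\le\WW_{v'}(E)$.
\end{lem}

\noindent\textsc{Proof of Lemma} \ref{Lint}.
Let $\Phi(w)=\max_ie^{w_i}$, with distributional derivatives $\Phi_i$ and $\Phi_{ij}$. Let $(\Sigma_{ij})$ be the covariance matrix of $W$,
so that $\E W_i=-\Sigma_{ii}/2$. Differentiating the Gaussian density gives
\[
\frac d{dx}\E\Phi(W)=-\frac12\sum_i\Sigma_{ii}'\,\E\Phi_i+\frac12\sum_{i,j}\Sigma_{ij}'\,\E\Phi_{ij}.
\]
Adding a number $c$ to all coordinates multiplies $\Phi$ by $e^c$, so $\sum_j\Phi_{ij}=\Phi_i$. Since $\Sigma_{ii}+\Sigma_{jj}-2\Sigma_{ij}=2v_{ij}$,
the right-hand side equals $-\sum_{i<j}v_{ij}'\,\E\Phi_{ij}$. For $i\neq j$, differentiating
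$\Phi_i=e^{w_i}\one\{w_i=\max_m w_m\}$ in $w_j$ gives $\E\Phi_{ij}=-p_{ij}$, which proves \eqref{int}.

For the last assertion and finite $E$, add independent $N(0,\delta)$ variables to the coordinates of both vectors,
interpolate the covariances linearly and let $\delta\downarrow0$. Monotone convergence extends the result to compact $E$. \QED

\begin{lem}\label{Lpar}
Let $v$ satisfy \eqref{L}, let $b\in[1/2,2]$, and put $\PP(v,b)=\E\sup_{t\in\R^d}\exp(W_v(t)-b|t|^2)$. Then for $S\ge1$
\begin{equation}\label{par1}
\left|S^{-d}\,\WW_{v+b|\cdot|^2}([0,S]^d)-(b/\pi)^{d/2}\PP(v,b)\right|\le C/S,
\end{equation}
where $C$ depends only on $L$ and $d$. If moreover $v(t)\le a|t|^2+a'$ for all $t$, then
\begin{equation}\label{par2}
\mu(v,b+a)-a'\le\log\PP(v,b)\le\mu(v,b).
\end{equation}
\end{lem}

\noindent\textsc{Proof of Lemma} \ref{Lpar}.
Let $Q=[0,S]^d$. Realize the field with variogram $v+b|\cdot|^2$ as $X_v(t)+\sqrt b\langle Z,t\rangle$, and integrate over $Z=\sqrt{2b}\,x$. This gives
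\[
\WW_{v+b|\cdot|^2}(Q)=\left(\frac b\pi\right)^{d/2}\int_{\R^d}J(x)\,dx,\qquad
J(x)=\E\sup_{t\in Q}e^{W_v(t)-b|t-x|^2}=\E\sup_{t\in Q-x}e^{W_v(t)-b|t|^2},
\]
where the last equality is \eqref{shift}. Let $\varrho(x)$ be the distance from $x$ to the boundary of $Q$. Covering $\R^d$ by unit cubes and using
\eqref{unit} and \eqref{shift}, we get
\[
|J(x)-\PP(v,b)\one\{x\in Q\}|\le\E\sup_{|t|\ge\varrho(x)}e^{W_v(t)-|t|^2/2}\le Ce^{-\varrho(x)^2/4}.
\]
The integral of the right-hand side is at most $CS^{d-1}$, which proves \eqref{par1}.
The lower bound in \eqref{par2} follows from Jensen's inequality, and the upper bound from Theorem \ref{known} iii). \QED

\medskip
The following lemma is the common core of Theorem \ref{T1} and Proposition \ref{P1}. From now on
\[
\ve_*=\ve\log(1/\ve),\qquad S=\lceil\ve^{-4}\rceil,\qquad D=\lceil\ve^{-2}\rceil,\qquad Q=[0,S]^d.
\]

\begin{lem}\label{Lkey}
Fix $C_0\ge1$. Let $\ve>0$ and $\delta\in[0,1/2]$, and let $G$ be a measure on $[0,\infty)$ with $|G[0,1]-1|\le C_0\ve_*$.
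Suppose that $G(d\omega)=\ve h(\omega)\,d\omega/\omega$ on $(\ve^5,\infty)$, where
\[
|h(\omega)-1|\le\delta\quad\text{for }\ \ve^5<\omega\le\ve^{-5},\qquad h(\omega)\le C_0\sqrt\omega\quad\text{for }\ \omega>\ve^{-5}.
\]
Then, as $\ve\downarrow0$, uniformly in $G$ and $\delta$,
\[
\pi^{d/2}S^{-d}\,\WW_{v_G}(Q)=1+\frac d2\left(G[0,1]-1\right)+\frac{d\,\ve}2\log\frac{\KK_d}{\sqrt\ve}+O(\delta\ve_*+\ve_*^2).
\]
\end{lem}

\noindent\textsc{Proof of Lemma} \ref{Lkey}.
Put $\eta=\ve^5$ and $a=G[0,\eta]$. Then
\begin{equation}\label{a}
a=G[0,1]-\ve\log(1/\eta)+O(\delta\ve_*)=1+O(\ve_*).
\end{equation}
Let $v$ be the variogram of the restriction of $G$ to $(\eta,\infty)$. By \eqref{k}, both $v$ and $v_G$ satisfy \eqref{L} with $L=C$.
Since $\eta S=O(\ve)$, the bounds \eqref{k} also give
\[
v(t)+(a-C\ve^2)|t|^2\le v_G(t)\le v(t)+a|t|^2,\qquad |t|\le\sqrt d\,S.
\]
By Lemma \ref{Lint} and \eqref{par1}, it therefore suffices to prove the claimed expansion for $b^{d/2}\PP(v,b)$, for any $b=a+O(\ve^2)$.

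We split the integral defining $v$ at $\omega=\ve^{-5}$. On the upper part we use first $k(x)\le4d/x^2$ and then $k(x)\le2\sqrt d/x$. This yields
\begin{equation}\label{vv}
v(t)\le C\ve_*|t|^2+C\ve^2,\qquad |v(t)-\ve w_\eta(t)|\le\delta\ve w_\eta(t)+C\ve^{7/2}|t|.
\end{equation}
By \eqref{mu2}, $\mu(C\ve^{7/2}|\cdot|,\ve)=O(\ve^2)$. Hence, for any $b'=1+O(\ve_*)$, the second bound in \eqref{vv} and \eqref{mu1} give
\[
\mu\left((1-\delta)\ve w_\eta,\,b'+\ve\right)-C\ve^2\ \le\ \mu(v,b')\ \le\ \mu\left((1+\delta)\ve w_\eta,\,b'-\ve\right)+C\ve^2.
\]
Evaluating both sides by \eqref{mu2} and Lemma \ref{LK}, we find
\[
\mu(v,b')=\frac{d\,\ve}2\log\frac{\KK_d}{\eta\sqrt\ve}+O(\delta\ve_*+\ve_*^2).
\]
By \eqref{par2} and the first bound in \eqref{vv}, the same formula holds for $\log\PP(v,b)$. On the other hand, \eqref{a} gives
\[
\frac d2\log b=\frac d2\left(G[0,1]-1\right)-\frac{d\,\ve}2\log\frac1\eta+O(\delta\ve_*+\ve_*^2).
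\]
In the sum of the last two expressions $\eta$ cancels. This sum is $O(\ve_*)$, so exponentiating it proves the lemma. \QED

\subsection{Proof of Theorem \ref{T1}}\label{sT1}

Let $\alpha=2-\ve$ with $\ve<1/2$. We use the classical formulas
\[
|x|^\alpha=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi}\int_0^\infty\frac{2(1-\cos\omega x)}{\omega^{1+\alpha}}\,d\omega,\qquad
\E|U_1|^\alpha=\frac{\Gamma(d/2)\Gamma((1+\alpha)/2)}{\sqrt\pi\,\Gamma((d+\alpha)/2)}.
\]
They show that $|t|^\alpha=v_G(t)$ for $G(d\omega)=A\,\ve\,\omega^{\ve-1}d\omega$, where
\[
A=G[0,1]=\frac{\Gamma(3-\ve)\sin(\pi\ve/2)}{\pi\ve\,d\,\E|U_1|^{2-\ve}}=1-b_d\,\ve+O(\ve^2).
\]
Thus Lemma \ref{Lkey} applies with $h(\omega)=A\omega^\ve$ and $\delta=O(\ve_*)$. It shows that $S^{-d}\WW_{v_G}(Q)$ has the expansion claimed for
$\HH_{\alpha,d}$. By subadditivity and translation invariance, $\HH_{\alpha,d}\le S^{-d}\WW_{v_G}(Q)$.

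For the lower bound we use the double sum method. Write $W=W_{v_G}$ and $M(E)=\sup_{t\in E}e^{W(t)}$. With
$Y(s,t)=(B_\alpha(s)+B_\alpha(t))/\sqrt2$ we have
\[
\tfrac12\left(W(s)+W(t)\right)=Y(s,t)-\tfrac12\Var\, Y(s,t)-\tfrac14|t-s|^\alpha.
\]
If $I,J$ are unit cubes at distance $y\ge1$, then Theorem \ref{known} iii) and \eqref{unit} give
\begin{equation}\label{pair}
\E\min(M(I),M(J))\le\E\sup_{I\times J}e^{(W(s)+W(t))/2}\le e^{-y/4}\exp\Big(\E\sup_{I\times J}Y\Big)\le Ce^{-y/4}.
\end{equation}
Consider the cubes $Q_j=(S+D)j+Q$, $j\in\{0,\dots,n-1\}^d$, which are at distance at least $D$ from each other. We have
\[
\max_jM(Q_j)\ge\sum_jM(Q_j)-\sum_{i\ne j}\min(M(Q_i),M(Q_j)).
\]
Splitting each $Q_j$ into unit cubes and using \eqref{pair}, we see that the last sum has expectation at most $Cn^dS^de^{-D/5}$.
Letting $n\to\infty$ in \eqref{defH}, we conclude that
\[
\HH_{\alpha,d}\ge(S+D)^{-d}\left(\WW_{v_G}(Q)-CS^de^{-D/5}\right)=S^{-d}\WW_{v_G}(Q)+O(\ve^2).
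\]
This proves \eqref{main}. \QED

\subsection{Proof of Theorem \ref{T2}}\label{sT2}

By Theorem \ref{T1}, $\HH_\beta\to\HH_2$ as $\beta\uparrow2$, so we may assume that $\beta<2$. Fix $\theta\in(2c,1/2)$, put $\ve=2-\alpha$ and
$\rho=\ve^\theta$, and assume throughout that $\ve$ is small. Consider the variograms
\[
v_x(t)=\rho^{\alpha-x}|t|^x,\quad x\in[\alpha,\beta].
\]
We have $1\le\rho^{\alpha-x}\le2$ and $\partial_xv_x(t)=v_x(t)\log(|t|/\rho)$, which is non-positive for $|t|\le\rho$.

Let $T\ge1$ and $E=\tau\mathbb{Z}\cap(0,T]$, with $\tau<\rho/3$. Since $x<2$, the vector $(X_{v_x}(t))_{t\in E}$ is non-degenerate.
Write $p(s,t)$ for the weights in \eqref{int}. Then
\begin{equation}\label{der}
\frac{d}{dx}\WW_{v_x}(E)\le\sum_{s,t\in E,\ t-s>\rho}p(s,t)\,v_x(t-s)\log\frac{t-s}\rho.
\end{equation}
We show that this sum is negligible, because two distant points are very unlikely to be maximizers simultaneously.

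\medskip\noindent
\underline{Step 1: one scale.} Let $a\ge\rho$, let $i\ge0$ be an integer, and put $\sigma^2=v_x(3a)$. Denote by $\Pi$ the sum of $p(s,t)$ over
$s\in(ia,(i+1)a]$ and $a<t-s\le2a$. We claim that, for an absolute constant $c_1>0$,
\begin{equation}\label{Pi}
\Pi\le C\sigma^{-1}e^{-c_1\sigma^2/\ve}.
\end{equation}
The weight $p(s,t)$ can only increase when other points are deleted from $E$. By the change of measure leading to \eqref{shift}, it does not change
when all points are translated. We may therefore keep only the points in $(ia,(i+3)a]$ and map this interval affinely onto $(0,1]$.
The process becomes
\[
W(t)=\sqrt2\,\sigma B_x(t)-\sigma^2t^x.
\]
All pairs in $\Pi$ now satisfy $t-s>1/3$, and the middle third of $(s,t)$ contains a point of the grid.

Decompose $B_x(t)=g(t)N+Y(t)$, where $N=B_x(1)$, $g(t)=\frac12(1+t^x-(1-t)^x)$, and $Y$ is independent of $N$.
Note that $g'\ge x/2$ and $g(t)^2\le t^x$. For $y=|t-s|\le1$ we get
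\[
\Var(Y(t)-Y(s))\le y^x-\frac{x^2}4y^2\le\ve y^x\log\frac1y+\ve y^2\le2\ve y.
\]
Let $\|Y\|=\sup_{[0,1]}|Y|$. By Theorem \ref{known} i) and ii), there is an absolute constant $c_2>0$ with
\begin{equation}\label{Y}
\E\exp\left(c_2\|Y\|^2/\ve\right)\le C.
\end{equation}

Given $Y$, each $W(t)$ is an affine function $W_z(t)$ of the value $z$ of $N$, with slope $\sqrt2\sigma g(t)$. Let $z_{st}$ solve $W_z(s)=W_z(t)$,
and let $A_{st}$ be the event that $s$ and $t$ maximize $W_{z_{st}}$ over the grid. Then
\[
p(s,t)=\frac{\E\left(\varphi(z_{st})\exp(W_{z_{st}}(s))\,\one_{A_{st}}\right)}{\sqrt2\,\sigma\,(g(t)-g(s))}
\le\frac C\sigma\,\E\left(e^{\sqrt2\sigma\|Y\|}\one_{A_{st}}\right),
\]
because $\varphi(z)\exp(\sqrt2\sigma zg(s)-\sigma^2s^x)\le\exp(\sigma^2(g(s)^2-s^x))\le1$.

Almost surely no three of the lines $z\mapsto W_z(t)$ have a common point, by non-degeneracy. Their slopes increase with $t$, so the
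intervals $(s,t)$ for which $A_{st}$ occurs are disjoint. Hence at most two of the events $A_{st}$ with $t-s>1/3$ occur.

Suppose that one of them does. Take a grid point $w$ in the middle third of $(s,t)$, and define $\vartheta\in(0,1)$ by
$g(w)=\vartheta g(s)+(1-\vartheta)g(t)$. As $x\to2$ we have $g(t)\to t$ and $t^x\to t^2$ uniformly on $[0,1]$. Thus, uniformly in $s,w,t$,
\[
\vartheta s^x+(1-\vartheta)t^x-w^x=(w-s)(t-w)+o(1)\ge\frac2{81}+o(1)\ge\frac1{50}.
\]
The expression $\vartheta W_z(s)+(1-\vartheta)W_z(t)-W_z(w)$ does not depend on $z$ and is non-negative on $A_{st}$.
Therefore $2\sqrt2\,\sigma\|Y\|\ge\sigma^2/50$, and so $\|Y\|\ge\sigma/150$. Altogether,
\[
\Pi\le\frac C\sigma\,\E\left(e^{150\sqrt2\,\|Y\|^2}\,\one\{\|Y\|\ge\sigma/150\}\right),
\]
and \eqref{Pi} follows from \eqref{Y}.

\medskip\noindent
\underline{Step 2: summation over scales.} Apply \eqref{Pi} with $a=2^j\rho\le T$, $j\ge0$. There are at most $2T/a$ relevant values of $i$.
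For $a<t-s\le2a$, the factor multiplying $p(s,t)$ in \eqref{der} is at most $(j+1)\sigma^2$. Moreover, $\sigma^2\ge2^j\rho^2$ and $\sigma/a\le C/\rho$.
Hence
\[
\frac d{dx}\WW_{v_x}(E)\le\frac{CT}\rho\sum_{j\ge0}(j+1)\exp\left(-c_12^j\ve^{2\theta-1}\right)\le T
\]
for small $\ve$, since $\theta<1/2$. Integrate over $x\in[\alpha,\beta]$, let $\tau\downarrow0$, divide by $T$ and let $T\to\infty$.
By self-similarity we obtain
\[
\rho^{-(\beta-\alpha)/\beta}\,\HH_\beta\le\HH_\alpha+(\beta-\alpha).
\]
By Theorem \ref{T1}, $\HH_\alpha\ge1/2$ for small $\ve$. Taking logarithms gives
\[
\log\frac{\HH_\alpha}{\HH_\beta}\ge(\beta-\alpha)\left(\frac\theta2\log\frac1\ve-2\right),
\]
and the theorem follows because $\theta/2>c$. \QED

\subsection{Proof of Proposition \ref{P1}}\label{sP1}

Put
\[
\ve=\frac{\ell(u)}{\lambda(u)},\qquad q=u\sqrt{\lambda(u)/2},\qquad \xi(s)=X(s/q),\qquad v(s)=u^2\left(1-r(s/q)\right).
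\]
By {\bf A}, $\lambda(u)$ is of order $(\log u)^{\nu+1}$, $\log\log u$ or $1$, according as $\nu>-1$, $\nu=-1$ or $\nu<-1$. In all cases
\begin{equation}\label{eps}
(\log u)^{-C}\le\ve\le C/\log u.
\end{equation}
By the definition of $k$ we have $v=v_G$, where $G(d\omega)=\ve h(\omega)\,d\omega/\omega$ and $h(\omega)=\ell(q\omega)/\ell(u)$.
Condition {\bf A} and \eqref{eps} show that $h(\omega)=1+o(1/\log(1/\ve))$ uniformly on $(\ve^5,\ve^{-5}]$, and that $h(\omega)\le C\sqrt\omega$ for $\omega\ge1$.
They also give
\[
G[0,1]=\frac{\lambda(q)}{\lambda(u)}=1+\ve\log\frac qu+o(\ve)=1+O(\ve_*).
\]
Therefore Lemma \ref{Lkey} yields
\begin{equation}\label{WQ}
\pi^{d/2}S^{-d}\,\WW_v(Q)=1+\frac{d\,\ve}2\log\frac{\KK_d\,\lambda(u)}{\sqrt{2\ell(u)}}+o(\ve).
\end{equation}
It remains to run Pickands' argument with a relative error $o(\ve)$.

\medskip\noindent
\underline{Step 1: one cube.} We show that
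\begin{equation}\label{one}
\pk{\sup_{s\in Q}\xi(s)>u}=\WW_v(Q)\,\Psi(u)\left(1+O(u^{-1/3})\right).
\end{equation}
On $Q$ we have $v\le V:=CS^2$, which is at most a power of $\log u$. The field $W(s)=u(\xi(s)-\xi(0))-v(s)$ has the law of $W_v$.
The centered field
\[
\zeta(s)=u\left(\xi(s)-r(s/q)\xi(0)\right)=W(s)+v(s)+v(s)\xi(0)/u
\]
is independent of $\xi(0)$. Conditioning on $\xi(0)=u-y/u$ gives
\[
\pk{\sup_Q\xi>u}=\frac{\varphi(u)}u\int_\R e^{y-y^2/(2u^2)}\,\pk{\sup_Q\left(\zeta-v+\frac{vy}{u^2}\right)>y}dy.
\]
We compare this integral with $\WW_v(Q)=\int_\R e^y\,\pk{\sup_QW>y}dy\ge1$.

The range $y<-u^{1/4}$ contributes $O(1/u)$ to both integrals. The centered fields $\zeta$ and $W+v$ have variances at most $2V$ and, by \eqref{unit},
expected suprema at most $CV$. So for $y>u^{1/4}$ both probabilities are at most $\exp(-y^2/(64V))$ by the Borell--TIS inequality,
and this range also contributes $O(1/u)$. Finally, let $|y|\le u^{1/4}$. Outside the event $\{|\xi(0)|>\sqrt u\}$, whose probability is at most $e^{-u/2}$,
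the two suprema differ by at most $2V/\sqrt u$. A shift of $y$ by this amount proves \eqref{one}.

\medskip\noindent
\underline{Step 2: distant cubes.} For large $u$ we have
\begin{equation}\label{far}
v(s)\ge(\log u)^2\qquad\text{whenever }\ D\le|s|\le\sqrt d\,qT.
\end{equation}
Indeed, for $|s|\le\sqrt u$ the bounds \eqref{k} give
\[
v(s)\ge\frac34|s|^2\,\frac{\lambda(q/(2|s|))}{\lambda(u)}\ge\frac{|s|^2}C,
\]
while $D\ge(\log u)^2/C$ by \eqref{eps}. For $|s|>\sqrt u$ we use that $1-r(t)\ge|t|^2/C$ on $\{|t|\le\sqrt d\,T\}$, which holds because the spectrum has a density.
It gives $v(s)\ge u/(C\lambda(u))$.

Let $I,J\subset[0,qT]^d$ be unit cubes at distance at least $D$. On $I\times J$ the field $\xi(s)+\xi(t)$ has variance at most
$4-2(\log u)^2/u^2$ by \eqref{far}, and expected supremum at most $C/u$ by \eqref{unit}. By the Borell--TIS inequality,
\begin{equation}\label{two}
\pk{\sup_I\xi>u,\ \sup_J\xi>u}\le C\exp\left(-\frac{u^2}2-\frac{(\log u)^2}4\right).
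\end{equation}

\medskip\noindent
\underline{Step 3: conclusion.} The cube $[0,qT]^d$ is covered by $\lceil qT/S\rceil^d$ translates of $Q$, and it contains
$\lfloor qT/(S+D)\rfloor^d$ translates at mutual distances at least $D$. Both numbers equal $(qT/S)^d(1+O(\ve^2))$.
Apply the union bound to the first family and the Bonferroni inequality to the second. The double sum involves $O(q^{2d})$ pairs of unit cubes,
so it is $o(\Psi(u))$ by \eqref{two}. Together with \eqref{one}, this gives
\[
\pk{\sup_{t\in[0,T]^d}X(t)>u}=(qT)^d\,S^{-d}\,\WW_v(Q)\,\Psi(u)\left(1+O(\ve^2)\right).
\]
Inserting \eqref{WQ} and the definitions of $q$ and $\ve$ finishes the proof. \QED

\end{document}
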